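\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem*{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\inner}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\haar}{\mathrm{m}}
\newcommand{\naturals}{\mathbb{N}}

\begin{document}

\title[A short proof of a characterisation of amenability]
{A short proof of Pham's combinatorial characterisation of amenable locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of H.~L.~Pham characterises the amenability of a locally compact group $G$ by a condition on unions of translates that is formally much weaker than F{\o}lner's. We give a short proof of this theorem, in its stronger form. A maximal choice of translates shows that the convex combinations of the left translation operators on $L^2(G)$ have norms bounded away from zero, and a classical Hilbert space argument then produces an invariant mean. As a by-product, we find that the cardinality threshold in Pham's condition may be allowed to grow at any subpolynomial rate.
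\end{abstract}

\maketitle

\section{Introduction}

\noindent The amenability of a locally compact group is defined by the existence of an invariant mean, but it can also be read off from the way in which compact sets overlap their translates; see \cite[\S 3.6]{Greenleaf} and \cite[Chapter 4]{Paterson}. For a locally compact group $G$ with left Haar measure $\haar$, the classical condition of this kind is:
\begin{itemize}
\item[(F)] Given $\varepsilon>0$ and a finite set $F\subseteq G$, some compact set $C\subseteq G$ satisfies
\[
\haar(tC\setminus C)<\varepsilon\,\haar(C)\qquad(t\in F)\,.
\]
\end{itemize}
Its equivalence with amenability goes back to F{\o}lner \cite{Folner} and Namioka \cite{Nam}. Pham \cite{Pham} discovered that the individual translates need not be close to $C$: it is enough that a union of many of them be much smaller than a disjoint union would be.

\begin{thm}[Pham]
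A locally compact group $G$ is amenable if and only if each $\varepsilon>0$ admits an $n_\varepsilon\in\naturals$ with the following property: given a finite set $F\subseteq G$, some compact set $C\subseteq G$ satisfies
\[
\haar(EC)<\varepsilon\abs{E}\haar(C)\qquad(E\subseteq F,\ \abs{E}\ge n_\varepsilon)\,.
\]
\end{thm}

Necessity is immediate from (F). The substance of the theorem is sufficiency, and Pham shows that a single $\varepsilon\in(0,1)$ is already sufficient \cite[Theorem 5.1]{Pham}. That proof constructs a sequence of successively better means on the bounded uniformly continuous functions, using a combinatorial rearrangement lemma at each step. It then shows that the orbit of a limiting mean is relatively weakly compact, through a description of weak compactness in $L^1$-spaces by multi-norms, and ends with the Ryll-Nardzewski fixed point theorem.

We shall prove the same stronger statement (Theorem \ref{main}) without these tools. Given $\varepsilon\in(0,1)$ and sets $F$ and $C$ as above, take a \emph{maximal} set $E\subseteq F$ for which the displayed inequality \emph{fails}. Then $EC$ is a union of fewer than $n_\varepsilon$ translates of $C$, and yet it contains at least the proportion $1-\varepsilon$ of $tC$ for every $t\in F$. This gives the lower bound $(1-\varepsilon)/\sqrt{n_\varepsilon}$ for the norm of every convex combination of left translations on $L^2(G)$. Taking powers improves the bound to $1$, and amenability follows. The whole argument is contained in Lemmas \ref{analytic} and \ref{covering}. It needs only the Cauchy--Schwarz inequality, the parallelogram law, and the weak-$*$ compactness of the set of means. The Banach space results of \cite{Pham}, which have their own interest, are neither used nor reproved here.

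Both steps adapt known ideas. The criterion for amenability by norms of convolution operators is due to Kesten \cite{Kesten} and Day \cite{Day}, and the passage to powers is a standard device, used for example in \cite{PS}. Thus Lemma \ref{analytic} is not new, and we prove it for completeness. Selecting translates for as long as each contributes a fixed proportion of new mass is familiar from the quasi-tilings of Ornstein and Weiss \cite{OW} and from the covering argument of Green and Ruzsa \cite{GR}. The closest earlier results that we know, other than Pham's, concern condition (F) for a single $\varepsilon\in(0,1)$ in discrete groups. F{\o}lner \cite{Folner} showed that even an averaged form of it implies amenability, and Juschenko and Nagnibeda \cite[Theorem 18]{JN} treated the non-averaged form by a Hilbert space argument; see also Gournay's account \cite{Gournay}. Our contribution is the observation that one covering step reduces Pham's condition to the Kesten--Day criterion.

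\section{Preliminaries}

\noindent Throughout, $G$ is a locally compact group with left Haar measure $\haar$. We write $\abs{F}$ for the number of elements of a finite set $F$, and $\chi_C$ for the indicator function of a set $C$. For $s\in G$ and a function $f$ on $G$, set
\[
(\lambda(s)f)(x):=f(s^{-1}x)\qquad(x\in G)\,.
\]
Then $\lambda(s)\lambda(t)=\lambda(st)$ and $\lambda(t)\chi_C=\chi_{tC}$, and each $\lambda(s)$ is a unitary operator on $L^2(G)$.

An \emph{average over} a finite set $F\subseteq G$ is an operator on $L^2(G)$ of the form
\[
T=\sum_{t\in F}a_t\lambda(t)\,,\qquad\text{where}\quad a_t\ge0\quad\text{and}\quad\sum_{t\in F}a_t=1\,.
\]
It is also an average over any larger finite set. Every average has norm at most $1$, and a product of averages is an average.

A \emph{mean} is a positive linear functional $\Lambda$ on $L^\infty(G)$ with $\Lambda(1)=1$; the means form a weak-$*$ compact set. The group $G$ is \emph{amenable} if some mean $\Lambda$ is \emph{left-invariant}, that is, $\Lambda(\lambda(s)\varphi)=\Lambda(\varphi)$ for all $s\in G$ and $\varphi\in L^\infty(G)$. Finite groups are clearly amenable.

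We shall quote one theorem about amenability: \emph{every amenable locally compact group satisfies} (F); see \cite[\S 3.6]{Greenleaf}. As in \cite{Pham}, it is used only for the necessity of the combinatorial condition.

\section{Norms of averages vs. amenability}

\noindent In this section, we prove the form of the Kesten--Day criterion that we shall need.

\begin{lemma}\label{analytic}
Suppose that there is a constant $c>0$ such that $\norm{T}\ge c$ for every average $T$. Then $G$ is amenable.
\end{lemma}

\begin{proof}
For each average $T$ we have $\norm{T}^k\ge\norm{T^k}\ge c$ for all $k\in\naturals$, and so $\norm{T}=1$.

Take a non-empty finite set $S\subseteq G$ and $\eta>0$, and consider the average
\[
T:=\frac{1}{\abs{S}}\sum_{s\in S}\frac{I+\lambda(s)}{2}\,.
\]
For each unit vector $\xi\in L^2(G)$, convexity and the parallelogram law give
\[
\norm{T\xi}^2\le\frac{1}{\abs{S}}\sum_{s\in S}\norm{\frac{\xi+\lambda(s)\xi}{2}}^2
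=1-\frac{1}{4\abs{S}}\sum_{s\in S}\norm{\lambda(s)\xi-\xi}^2\,.
\]
Since $\norm{T}=1$, we can therefore choose a unit vector $\xi$ with $\norm{\lambda(s)\xi-\xi}<\eta$ for all $s\in S$. The formula $\Lambda_{S,\eta}(\varphi):=\inner{\varphi\xi}{\xi}$ defines a mean, and, for $s\in S$ and $\varphi\in L^\infty(G)$,
\[
\abs{\Lambda_{S,\eta}(\lambda(s^{-1})\varphi-\varphi)}
=\abs{\inner{\varphi\,\lambda(s)\xi}{\lambda(s)\xi}-\inner{\varphi\xi}{\xi}}
\le2\eta\norm{\varphi}_\infty\,.
\]
Hence any weak-$*$ cluster point of the net $(\Lambda_{S,\eta})$, as $S$ increases and $\eta\searrow0$, is a left-invariant mean.
\end{proof}

\section{Unions of translates and amenability}

\noindent We now prove \cite[Theorem 5.1]{Pham}, which contains the theorem stated in the introduction.

\begin{theorem}\label{main}
For a locally compact group $G$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $G$ is amenable;
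\item[\rm(ii)] each $\varepsilon>0$ admits an $n_\varepsilon\in\naturals$ such that, given a finite set $F\subseteq G$, some compact set $C\subseteq G$ satisfies
\[
\haar(EC)<\varepsilon\abs{E}\haar(C)\qquad(E\subseteq F,\ \abs{E}\ge n_\varepsilon)\,;
\]
\item[\rm(iii)] there are $\varepsilon_0\in(0,1)$ and $n_0\in\naturals$ such that, given a finite set $F\subseteq G$, some compact set $C\subseteq G$ satisfies
\[
\haar(EC)<\varepsilon_0\abs{E}\haar(C)\qquad(E\subseteq F,\ \abs{E}\ge n_0)\,.
\]
\end{itemize}
\end{theorem}

\begin{remark}
In \cite[Theorem 5.1]{Pham}, conditions (ii) and (iii) are imposed only when $\abs{F}\ge n_\varepsilon$ and $\abs{F}\ge n_0$, respectively. This makes no difference, since they are vacuous for smaller $F$.
\end{remark}

The following lemma links these conditions to the previous section.

\begin{lemma}\label{covering}
Let $\varepsilon\in(0,1)$ and $n\in\naturals$. Suppose that $F\subseteq G$ is finite, that $C\subseteq G$ is compact with $\haar(C)>0$, and that
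\begin{equation}\label{small unions}
\haar(EC)<\varepsilon\abs{E}\haar(C)\qquad(E\subseteq F,\ \abs{E}\ge n)\,.
\end{equation}
Then $\norm{T}\ge(1-\varepsilon)/\sqrt{n}$ for every average $T$ over $F$.
\end{lemma}

\begin{proof}
Choose $E\subseteq F$ maximal with respect to the property
\[
\haar(EC)\ge\varepsilon\abs{E}\haar(C)\,;
\]
this is possible because the empty set has the property. Set $A:=EC$. By \eqref{small unions}, we have $\abs{E}<n$, and so $\haar(A)\le n\,\haar(C)$. For $t\in F\setminus E$, maximality gives
\[
\haar(tC\setminus A)=\haar\bigl((E\cup\{t\})C\bigr)-\haar(EC)<\varepsilon\,\haar(C)\,,
\]
while $tC\subseteq A$ for $t\in E$. Thus $\haar(tC\cap A)\ge(1-\varepsilon)\haar(C)$ for all $t\in F$. For an average $T=\sum_{t\in F}a_t\lambda(t)$, the Cauchy--Schwarz inequality now yields
\[
(1-\varepsilon)\haar(C)\le\sum_{t\in F}a_t\,\haar(tC\cap A)=\inner{T\chi_C}{\chi_A}\le\norm{T}\sqrt{n}\,\haar(C)\,.\qedhere
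\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i)$\Rightarrow$(ii). Take an integer $n_\varepsilon\ge2/\varepsilon$. Given $F$, let $C$ be as in (F), with $\varepsilon/2$ in place of $\varepsilon$. For $E\subseteq F$ with $\abs{E}\ge n_\varepsilon$, we have
\[
\haar(EC)\le\haar(C)+\sum_{t\in E}\haar(tC\setminus C)<\Bigl(1+\frac{\varepsilon}{2}\abs{E}\Bigr)\haar(C)\le\varepsilon\abs{E}\haar(C)\,.
\]

(ii)$\Rightarrow$(iii). Take $\varepsilon_0=1/2$.

(iii)$\Rightarrow$(i). We may suppose that $G$ is infinite. Then any average $T$ is an average over some finite set $F$ with $\abs{F}\ge n_0$. Let $C$ be given by (iii); the strict inequality for $E=F$ forces $\haar(C)>0$. By Lemma \ref{covering}, $\norm{T}\ge(1-\varepsilon_0)/\sqrt{n_0}$. This bound does not depend on $T$, and so $G$ is amenable by Lemma \ref{analytic}.
\end{proof}

Since the bound in Lemma \ref{covering} is explicit, the argument gives a little more. The next result shows that (iii) still implies amenability when the constant $n_0$ is replaced by a function of $\abs{F}$ of size $\abs{F}^{o(1)}$.

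\begin{proposition}\label{polynomial}
Suppose that $G$ is not amenable. Then there is an $\alpha\in(0,1]$ with the following property. For each $\varepsilon\in(0,1)$ and each sufficiently large $N\in\naturals$, there is a set $F\subseteq G$ with $\abs{F}=N$ such that every compact set $C\subseteq G$ satisfies
\[
\haar(EC)\ge\varepsilon\abs{E}\haar(C)\qquad\text{for some $E\subseteq F$ with $\abs{E}\ge N^\alpha$}\,.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{analytic}, there is an average $T$ over some finite set $S$ with $\norm{T}\le1/2$. Necessarily $d:=\abs{S}\ge2$; define $\alpha$ by $d^\alpha=2$. Given $N\ge d$, take $k\in\naturals$ with $d^k\le N<d^{k+1}$. As $G$ is infinite, the product set $S^k$ lies in a set $F$ with $\abs{F}=N$, and $T^k$ is an average over $F$.

Suppose that the conclusion fails for this $F$ and some compact set $C$. Taking $E=F$ shows that $\haar(C)>0$, and \eqref{small unions} holds with $n:=2^{k+1}>N^\alpha$. By Lemma \ref{covering},
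\[
(1-\varepsilon)\,2^{-(k+1)/2}\le\norm{T^k}\le2^{-k}\,,
\]
which is impossible once $N$, and hence $k$, is large enough.
\end{proof}

At the other extreme, one may test the inequality in (ii) on the set $E=F$ alone. This is the \emph{pseudo-amenability} of Dales and Polyakov \cite{DP}, studied further in \cite{Vujicic}. Proposition \ref{polynomial} does not reach that case, since the exponent $\alpha$ that it provides may be small. Our method therefore does not settle the following question, which is part of \cite[Problem 5.10]{Pham}.

\begin{problem}
Is every pseudo-amenable locally compact group amenable?
\end{problem}

\end{document}
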